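# The tree-depth of random trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the tree-depth of a uniformly random labelled tree on $n$ vertices, and more generally of a conditioned Galton–Watson tree with log-concave offspring distribution. This parameter is the worst-case cost of an optimal search in the tree. Using a contraction argument for generating functions, we prove that it equals $\alpha\ln n+O(1)$ in probability, where $\alpha\approx1.2997$ is a universal constant defined by a functional-differential equation. We also obtain the asymptotic distribution, and show that the mean contains a nonconstant periodic term. As a consequence, the critical Erdős–Rényi graph has tree-depth $\frac23\alpha\ln n+O(1)$ in probability; previously only the order of magnitude was known.

## 1. Introduction

This paper is about the tree-depth of random trees. Tree-depth is one of the basic parameters in the theory of sparse graphs [14]. It also appears as the least height of an elimination tree in sparse matrix factorization [11], as the vertex ranking number [7], and as the cost of binary search in a tree [15].

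Its order of magnitude in sparse random graphs was found by Perarnau and Serra [16]. For random trees, and for the random graph at criticality, that order is logarithmic. The upper bound comes from balanced separators and the lower bound from a long path, and they differ by a factor of two. To our knowledge, neither the value of the leading constant nor its existence was known.

We show that neither bound is sharp. The tree-depth of a random tree on $n$ vertices is within $O(1)$ of $\alpha\ln n\approx0.9009\log_2n$, with the same constant for labelled, plane and binary trees. We also determine the bounded fluctuations. The proof rests on a recurrence that links the trees of tree-depth at most $k+1$ to those of tree-depth at most $k$. After rescaling, this recurrence becomes a contraction in a space of power series.

**Plan of the paper.** Section 2 describes the model, reviews earlier results and states our main result, Theorem 2.1. In Section 3 we derive the recurrence and reduce Theorem 2.1 to the convergence of rescaled generating functions. That convergence is proved in Section 4. Section 5 treats the critical random graph and lists some remaining questions.

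## 2. Random trees and tree-depth: Notation and background

The *tree-depth* of the empty graph is $0$, and that of a disconnected graph is the maximum over its components. For a nonempty connected graph,
$$
\operatorname{td}(G)=1+\min_{v}\operatorname{td}(G-v).
$$
Passing to a subgraph cannot increase the tree-depth, and deleting a vertex decreases it by at most one.

Let $\xi$ have distribution $(p_j)_{j\ge0}$, mean $1$, variance $\sigma^2>0$ and generating function $f$. We assume throughout that $(p_j)$ is *log-concave*: its support is an interval, and $p_j^2\ge p_{j-1}p_{j+1}$. Then $p_0,p_1>0$, and $f$ has radius of convergence larger than $1$.

Let $T$ be a Galton–Watson tree with offspring variable $\xi$, and let $T_n$ be $T$ conditioned to have $n$ vertices. Put
$$
\pi_n=\mathbf P(|T|=n),\qquad F_k(n)=\mathbf P(\operatorname{td}(T_n)\le k),\qquad q_k=\mathbf P(\operatorname{td}(T)>k).
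$$
Note that $q_k>0$ and $q_k\to0$. Constants denoted by $C$ or $c$ may depend on $\xi$ and may change from line to line.

**Example 1 (Labelled trees).** If $\xi$ is Poisson, then $T_n$ has the shape of a uniformly random tree on $\{1,\dots,n\}$.

**Example 2 (Plane and $d$-ary trees).** The geometric law $p_j=2^{-j-1}$ gives uniform plane trees. The binomial law with parameters $d\ge2$ and $1/d$ gives uniform $d$-ary trees.

We use two known facts about this model. First, let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$. The multiset of outdegrees of $T_n$ is distributed as $\{\xi_1,\dots,\xi_n\}$ conditioned on $\xi_1+\dots+\xi_n=n-1$, and
$$
\pi_n=\frac1n\mathbf P(\xi_1+\dots+\xi_n=n-1)\sim\frac{n^{-3/2}}{\sigma\sqrt{2\pi}};
\tag{1}
$$
see [8].

Second, Fleurat [5, Theorem 1] proved that for log-concave offspring distributions the trees can be coupled so that $T_1\subset T_2\subset\cdots$. For the examples above, increasing couplings go back to [12, 13]. It follows that
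$$
F_k(n)\text{ is nonincreasing in }n.
\tag{2}
$$

**An algorithmic interpretation.** Suppose that a target vertex is hidden in a known tree. A query at $v$ either finds the target or names the component of the tree minus $v$ that contains it. The tree-depth is the least number of queries that always suffices. Iyer, Ratliff and Vijayan [7] showed how to compute an optimal strategy from the leaves upward, and Schäffer [18] did so in linear time. Our Lemma 3.1 is an enumerative form of this bottom-up idea.

**Background and previous work.** A path on $m$ vertices has tree-depth $\lfloor\log_2m\rfloor+1$. Repeatedly deleting a centroid shows that no tree on $m$ vertices has more. Since the height of $T_n$ is of order $\sqrt n$,
$$
\tfrac12\log_2n-O_{\mathbf P}(1)\le\operatorname{td}(T_n)\le\log_2n+1,
$$
where $O_{\mathbf P}(1)$ denotes a tight sequence.

Perarnau and Serra [16] proved that the tree-depth of $G(n,c/n)$ is of order $\log\log n$, $\log n$ or $n$ according as $c<1$, $c=1$ or $c>1$. At $c=1$, their arguments place the coefficient of $\log_2n$ between $1/3$ and $2/3$.

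Much more is known about a related parameter, the Horton–Strahler number. Flajolet, Raoult and Vuillemin [4] and Kemp [9] showed that its mean in a random binary tree is $\log_4n$ plus a periodic term and a vanishing error. Brandenberger, Devroye and Reddad [3] obtained the first-order term for general conditioned Galton–Watson trees. Our main result describes the tree-depth with the precision of [4, 9], and gives its distribution as well.

**Theorem 2.1.** *There exist a constant $R$ with $1.46917<R<1.46922$, a positive random variable $X$ without atoms, and a continuous nonconstant function $\varpi$ of period $1$, none of which depends on $\xi$, with the following properties. Let $\alpha=1/(2\ln R)$. For some $\kappa=\kappa(\xi)>0$:*

*(i) $\sigma^2q_k^2\sim\kappa R^{-2k}$ as $k\to\infty$.*

*(ii) $\mathbf P(|\operatorname{td}(T_n)-\alpha\ln n|\ge t)\le CR^{-t}$ for all $n\ge1$ and $t\ge0$, and, as $n\to\infty$,*
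$$
\sup_{k\in\mathbb Z}\Big|\mathbf P(\operatorname{td}(T_n)\le k)-\mathbf P\big(\lceil\alpha\ln(\kappa n/X)\rceil\le k\big)\Big|\to0 .
$$

*(iii) $\mathbf E[\operatorname{td}(T_n)]=\alpha\ln(\kappa n)+\varpi(\alpha\ln(\kappa n))+o(1)$.*

**Discussion and remarks on the hypotheses.**

(i) The constant $R$ and the law of $X$ come from a solution, analytic at the origin, of
$$
\frac{y(R^2u)}{R}=y(u)+\Big(u+\frac{y(u)^2}{2}\Big)y'(u),\qquad y(0)=1 .
\tag{3}
$$
Theorem 3.1 specifies the solution uniquely, and (12) below determines the law of $X$ from it.

(ii) The fluctuations are small: we prove that $\operatorname{Var}(\alpha\ln X)<0.03$. This is why rounding to an integer leaves an oscillation in the mean.

(iii) Log-concavity is used for (2), for the analyticity of $f$ at $1$, and to control the weights $h(d)$ introduced below.

(iv) The proof of convergence uses explicit inequalities that can be checked by hand. There is one longer numerical evaluation, at the end of Section 4.1. It serves only to give the digits of $R$ and, through them, the variance bound and the nonconstancy of $\varpi$.

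## 3. A renormalization map for tree-depth

Define
$$
A_k(z)=\sum_{n\ge1}\pi_nF_k(n)z^n=\mathbf E\big[z^{|T|};\operatorname{td}(T)\le k\big],
$$
so that $A_k(1)=1-q_k$. For $p_d>0$, let $h(d)=(d+1)p_{d+1}/p_d$. For a rooted tree $\tau$ with outdegrees $d_v$, put $W(\tau)=\sum_vh(d_v)$.

**Lemma 3.1.** *For $k\ge0$ we have the identity of formal power series*
$$
A_{k+1}=A_k+D_kH_k,
\tag{4}
$$
*where*
$$
D_k(z)=zf(A_k(z))-A_k(z),\qquad H_k(z)=1+\mathbf E\big[z^{|T|}W(T);\operatorname{td}(T)\le k\big].
$$
*The coefficients of $D_k$ are nonnegative.*

*Proof.* Give a plane tree the weight $\prod_vzp_{d_v}$. Call a tree *light* if its tree-depth is at most $k$, and *heavy* otherwise. The empty tree is light. A *core* is a heavy rooted tree in which the subtrees of all children of the root are light. The total weight of the cores is $D_k$.

Write $\tau_v$ for the subtree of $\tau$ formed by $v$ and its descendants. We claim that $\operatorname{td}(\tau)=k+1$ if and only if there is a vertex $v$ such that $\tau_v$ is a core and $\tau-\tau_v$ is light, and that $v$ is then unique.

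If such a vertex exists, then $\tau$ is heavy and all components of $\tau-v$ are light, so $\operatorname{td}(\tau)=k+1$.

Conversely, suppose that $\operatorname{td}(\tau)=k+1$, and choose $w$ such that all components of $\tau-w$ are light. Every heavy subtree contains $w$. Take a vertex $v$ farthest from the root with $\tau_v$ heavy. Then $\tau_v$ is a core. The tree $\tau-\tau_v$ avoids $w$, so it is light. If $\tau_{v'}$ is another core, it also contains $w$. Thus one of the two cores contains the other, which forces $v'=v$. This proves the claim.

It remains to count the ways of attaching a core to a light tree. The empty tree contributes $1$. At a vertex of outdegree $d$ there are $d+1$ positions, and each multiplies the weight by $p_{d+1}/p_d$. No case is lost, since $p_{d+1}>0$ implies $p_d>0$. The total is $H_k$. $\square$

For labelled trees $h\equiv1$, and (4) becomes the closed recurrence
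$$
A_{k+1}=z\frac{d}{dz}\Big(ze^{A_k-1}-\tfrac12A_k^2\Big).
\tag{5}
$$

Trees of tree-depth about $k$ will turn out to have about $q_k^{-2}$ vertices. We therefore set $x_{k,n}=\sigma^2q_k^2n$ and
$$
S_k(u)=\frac{A_k(e^{\sigma^2q_k^2u})-A_k(1)}{q_k}=\frac1{q_k}\sum_{n\ge1}\pi_nF_k(n)\big(e^{ux_{k,n}}-1\big).
\tag{6}
$$

We study $S_k$ in the Banach space $\mathcal X$ of real power series $S=\sum_{j\ge1}s_ju^j$ with norm
$$
\|S\|=\sum_{j\ge1}w_j|s_j|,\qquad w_1=1,\quad w_2=2,\quad w_j=2^{4-j}\ \ (j\ge3).
$$
For $S\in\mathcal X$ with $0<s_1<2$, put $\rho=\rho(S)=1-s_1/2$ and $\Gamma_S(u)=u+\frac12(1-S(u))^2$. The limiting form of (4) is the map
$$
\Phi(S)(u)=1-\frac1\rho\big(1-S-\Gamma_SS'\big)(\rho^2u).
\tag{7}
$$
Thus $\Phi(S)=S$ exactly when $y=1-S$ solves (3) with $R=1/\rho$.

Write $(G)_j$ for the coefficient of $u^j$ in a series $G$. The expression $1-S-\Gamma_SS'$ is the derivative of $u(1-S)+(1-S)^3/6$. Hence the coefficients of $\Phi(S)$ are
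$$
\Phi_j=\ell_j\beta_j,\qquad \ell_j=(j+1)\rho^{2j-1},\qquad
\beta_j=s_j+\frac{s_{j+1}}2-\frac{(S^2)_{j+1}}2+\frac{(S^3)_{j+1}}6 .
\tag{8}
$$
The norm is equivalent to $\sum_j2^{-j}|s_j|$, so products and shifts are bounded operations on $\mathcal X$. Also, $(\ell_j)_{j\ge1}$ is a smooth function of $\rho\in(0,1)$ with values in the bounded sequences. Therefore $\Phi$ is continuously differentiable.

Finally, let $K\subset\mathcal X$ be the compact convex set defined by
$$
0.636\le s_1\le0.65,\qquad0\le s_2\le0.08,\qquad0\le s_j\le0.016\ \ (j\ge3),\qquad\sum_{j\ge3}s_j\le0.09 .
$$

**Theorem 3.1.** *The map $\Phi$ has a unique fixed point $S_*$ in $K$. Its first coefficient satisfies $|s_1^*-0.638708|\le2\cdot10^{-5}$. For every $\xi$, we have $S_k\to S_*$ in $\mathcal X$. Moreover, with $R=1/\rho(S_*)$, the sequence $R^kq_k$ has a positive finite limit.*

We prove this in Section 4. The rest of this section deduces Theorem 2.1 from it.

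By (2),
$$
q_k\ge(1-F_k(n))\mathbf P(|T|\ge n)\qquad\text{and}\qquad S_k'(0)\ge\sigma^2q_kF_k(n)\sum_{m\le n}m\pi_m .
$$
Since $S_k'(0)$ is bounded for large $k$, (1) gives
$$
1-F_k(n)\le Cq_k\sqrt n,\qquad F_k(n)\le\frac{C}{q_k\sqrt n}.
\tag{9}
$$
The second bound extends to small $k$ because $F_k(n)$ increases with $k$. For labelled trees we need a stronger form of the first bound.

**Lemma 3.2.** *If $\xi$ is Poisson, then $1-F_k(n)\le C(q_k^2n)^4$ for all $k\ge0$ and $n\ge1$.*

*Proof.* Let $A(z)=\mathbf E[z^{|T|}]$, so that $A=ze^{A-1}$, and let $B_k=A-A_k$. Integrating (5) gives
$$
\sum_n\pi_nF_{k+1}(n)\frac{z^n}n=ze^{A_k-1}-\tfrac12A_k^2 .
$$
Subtract this identity from its limit as $k\to\infty$. For $0\le z\le1$ we obtain
$$
\sum_n\pi_n(1-F_{k+1}(n))\frac{z^n}n=\tfrac12(1-A)B_k^2+A\big(1-e^{-B_k}-B_k+\tfrac12B_k^2\big).
\tag{10}
$$
The last term is at most $B_k^3/6$.

Take $z=e^{-\omega}$ with $\omega>0$. Then $\omega=-\ln A-(1-A)\ge(1-A)^2/2$. Put $\delta_k(\omega)=B_k(e^{-\omega})/\sqrt\omega$. Since $e^{-2\omega n}\le e^{-\omega n}/(\omega n)$, identity (10) implies
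$$
\delta_{k+1}(2\omega)\le\tfrac12\delta_k(\omega)^2+\tfrac16\delta_k(\omega)^3\le\delta_k(\omega)^2\qquad\text{whenever }\delta_k(\omega)\le1 .
$$
Also $\delta_k(1/n)\le q_k\sqrt n$. If $q_k\sqrt n\le1$, three iterations therefore give $\delta_{k+3}(8/n)\le(q_k^2n)^4$.

On the other hand, by (1) and (2),
$$
B_{k+3}(e^{-8/n})\ge e^{-16}(1-F_{k+3}(n))\mathbf P(n\le|T|\le2n)\ge c\,\frac{1-F_{k+3}(n)}{\sqrt n}.
$$
Hence $1-F_{k+3}(n)\le C(q_k^2n)^4$. This bound is trivial when $q_k\sqrt n>1$. Theorem 3.1 gives $q_k\le Cq_{k+3}$, which proves the lemma for indices at least $3$. The remaining cases are trivial. $\square$

*Proof of Theorem 2.1.* The bounds on $R$ and part (i) follow from Theorem 3.1, with $\kappa=\lim\sigma^2q_k^2R^{2k}$. Since $q_k\sqrt n$ is of order $R^{\alpha\ln n-k}$, (9) gives the tail bound in (ii).

*Identification of the limit.* Define the nonincreasing functions
$$
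G_k(x)=F_k\big(\lceil x/(\sigma^2q_k^2)\rceil\big),\qquad x>0 .
\tag{11}
$$
By Helly's theorem, every subsequence has a further subsequence that converges to a nonincreasing function $F$ at its continuity points.

Differentiate (6) at $u=-\omega$, where $0<\omega<1/2$, and write the sum as the integral of a step function of $x$. By (1), that step function is at most $Cx^{-1/2}e^{-\omega x}$. Dominated convergence gives
$$
S_*'(-\omega)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-\omega x}F(x)x^{-1/2}\,dx .
\tag{12}
$$
This determines $F$ almost everywhere, independently of $\xi$. So the whole sequence $G_k$ converges to $F$ at its continuity points.

By (9), $F(x)\le Cx^{-1/2}$. Since $F$ does not depend on $\xi$, Lemma 3.2 gives $1-F(x)\le Cx^4$.

*Continuity of $F$.* Put
$$
b(x)=\frac{1-F(x)}{\sqrt{2\pi}\,x^{3/2}},\qquad B(\omega)=\int_0^\infty e^{-\omega x}b(x)\,dx .
$$
The variation of $b$ on $[2^i,2^{i+1}]$ is at most $C2^{-3i/2}\min(1,2^{4i})$, which is summable over $i\in\mathbb Z$. Integration by parts then gives $|B(\omega)|\le C/|\omega|$ for $\operatorname{Re}\omega>0$.

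Take $\xi$ Poisson, set $z=e^{-\omega q_k^2}$ in (10) with $\omega>0$, and divide by $q_k^3$. We have $(1-A(z))/q_k\to\sqrt{2\omega}$. Lemma 3.2 justifies dominated convergence both on the left side and in $B_k(z)/q_k\to B(\omega)$. We obtain
$$
\frac1{\sqrt{2\pi}}\int_0^\infty e^{-\omega x}\,\frac{1-F(x/R^2)}{x^{5/2}}\,dx=\tfrac12\sqrt{2\omega}\,B(\omega)^2+\tfrac16B(\omega)^3 .
$$
By analytic continuation, this holds for $\operatorname{Re}\omega>0$. On the line $\operatorname{Re}\omega=1$ the right side is $O(|\omega|^{-3/2})$, hence integrable. Fourier inversion shows that $F$ agrees almost everywhere on $(0,\infty)$ with a continuous function. Being monotone, $F$ is itself continuous.

*Distribution and mean.* Define $X$ by $\mathbf P(X>x)=F(x)$. As $F$ decreases continuously from $1$ to $0$, the convergence $G_k\to F$ is uniform. The function $t\mapsto F(e^t)$ is uniformly continuous, so (i) yields
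$$
\sup_n|F_k(n)-F(\kappa nR^{-2k})|\to0\qquad(k\to\infty).
$$
For $k$ bounded above, both terms tend to zero as $n\to\infty$, uniformly in $k$. Since
$$
F(\kappa nR^{-2k})=\mathbf P\big(\lceil\alpha\ln(\kappa n/X)\rceil\le k\big),
$$
part (ii) follows.

By the tail bounds, the difference $F_k(n)-F(\kappa nR^{-2k})$ is also $O(R^{-|k-\alpha\ln n|})$. Its sum over $k$ therefore tends to zero. This gives (iii), with
$$
\varpi(t)=\mathbf E\lceil t-Y\rceil-t,\qquad Y=\alpha\ln X .
$$
The function $\varpi$ has period $1$. It is continuous because $Y$ is integrable and has no atoms.

*The function $\varpi$ is not constant.* The Fourier coefficients of $t\mapsto\lceil t\rceil-t$ are all nonzero. So if $\varpi$ were constant, then $\mathbf E[e^{2\pi imY}]=0$ for every integer $m\ne0$, and $Y$ would be uniform modulo $1$. This would imply
$$
\operatorname{Var}Y\ge\mathbf E\big[\operatorname{dist}(Y-\mathbf EY,\mathbb Z)^2\big]=\tfrac1{12}.
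$$

Fatou's lemma, applied to $q_k=\sum_n\pi_n(1-F_k(n))$, gives $\int b\le1$. Equivalently, $\mathbf E[X^{-1/2}]\le\sqrt{\pi/2}$. Letting $\omega\downarrow0$ in (12) gives $\mathbf E[X^{1/2}]=s_1^*\sqrt{\pi/2}$. For an independent copy $X'$ of $X$,
$$
1+\tfrac14\operatorname{Var}(\ln X)\le\mathbf E\cosh\Big(\frac{\ln X-\ln X'}2\Big)=\mathbf E[X^{1/2}]\,\mathbf E[X^{-1/2}]\le\frac{\pi s_1^*}2<1.004 .
$$
Thus $\operatorname{Var}Y<0.016\,\alpha^2<0.03<1/12$, and $\varpi$ is not constant. $\square$

## 4. Precise asymptotics for the generating functions

### 4.1. Plan of the proof of Theorem 3.1

We first show that $(S_k)$ is almost an orbit of $\Phi$, and that its limit points satisfy inequalities inherited from the trees. These inequalities force the limit points into $K$, where $\Phi$ contracts distances.

**Proposition 4.1.** *For large $k$, the series $S_k$ lie in a fixed compact subset of $\mathcal X$. There is $\varepsilon>0$ such that*
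$$
\|S_{k+1}-\Phi(S_k)\|+\Big|\frac{q_{k+1}}{q_k}-\rho(S_k)\Big|=O(q_k^\varepsilon).
\tag{13}
$$
*Every limit point $S$ of $(S_k)$ satisfies*
$$
\frac2\pi\le s_1\le1,\qquad0\le s_j\le\tfrac12(S^2)_j\quad(j\ge2).
\tag{14}
$$

**Proposition 4.2.** *Every limit point of $(S_k)$ belongs to $K$.*

**Proposition 4.3.** *For $S\in K$, the operator norm of the derivative $D\Phi(S)$ is at most $0.85$.*

Contraction arguments for recursively defined parameters go back to Rösler [17], who works with probability measures. The use of a weighted space of power series to locate a renormalization fixed point is as in Lanford's work [10] on the Feigenbaum equation.

The propositions are proved in Sections 4.2–4.4. We first check that they imply the theorem.

*Proof of Theorem 3.1.* Since $K$ is compact and convex and $D\Phi$ is continuous, $\Phi$ is $0.9$-Lipschitz on a convex neighborhood of $K$. By Propositions 4.1 and 4.2, $S_k$ lies in that neighborhood for all large $k$. Also $q_{k+1}/q_k\le0.7$ for large $k$. Hence (13) gives
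$$
\|S_{k+2}-S_{k+1}\|\le0.9\,\|S_{k+1}-S_k\|+O(0.7^{\varepsilon k}).
$$
So $(S_k)$ is Cauchy and converges exponentially fast. Its limit $S_*$ lies in $K$ and is fixed by $\Phi$. By Proposition 4.3, there is no other fixed point in $K$.

Using (13) again, $Rq_{k+1}/q_k=1+O(\theta^k)$ for some $\theta<1$. Thus $R^kq_k$ converges to a positive finite limit.

To locate $S_*$, let $S^\circ\in K$ be the polynomial whose coefficients $s_1,\dots,s_6$ are
$$
0.638708,\quad0.068917,\quad0.009053,\quad0.001078,\quad0.000114,\quad0.000011 .
$$
By (8), $\Phi(S^\circ)$ is a polynomial. To within $10^{-7}$, its first seven coefficients are
$$
0.6387081,\quad0.0689173,\quad0.0090528,\quad0.0010781,\quad0.0001137,\quad0.0000106,\quad0.0000009,
$$
and the others are smaller than $10^{-7}$ in absolute value. So $\|\Phi(S^\circ)-S^\circ\|\le3\cdot10^{-6}$. Proposition 4.3 then gives
$$
\|S_*-S^\circ\|\le\frac{3\cdot10^{-6}}{1-0.85}=2\cdot10^{-5}.\qquad\square
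$$

### 4.2. The approximate recurrence: Proof of Proposition 4.1

We begin with two lemmas.

**Lemma 4.1.** *We have $W(T_n)\le Cn$ and $\mathbf E|W(T_n)-n|\le Cn^{3/4}$.*

*Proof.* Log-concavity gives $h(d)\le(d+1)p_1/p_0$. This proves the first bound and shows that $h(\xi)$ has finite variance. Moreover, $\mathbf E[h(\xi)]=\sum_d(d+1)p_{d+1}=1$.

The variable $W(T_n)$ is distributed as $\sum_{i\le n}h(\xi_i)$ conditioned on an event of probability $n\pi_n$. By (1),
$$
\mathbf E(W(T_n)-n)^2\le\frac{n\operatorname{Var}h(\xi)}{n\pi_n}\le Cn^{3/2}.\qquad\square
$$

**Lemma 4.2.** *For all large $k$, we have $|S_k(u)|\le1$ on $|u|\le0.49$.*

*Proof.* We first show by induction that, for each $k\ge1$, there is $z_k>1$ with $A_k(z_k)=1$. This is clear for $A_1(z)=p_0z$.

Suppose that it holds for $k$. By Lemma 4.1, $H_k\le1+CzA_k'$ coefficientwise. So (4) shows that $A_{k+1}$ converges on $[0,z_k)$. Since $A_{k+1}(1)<1$ and $A_{k+1}\ge A_k$, it takes the value $1$ at some point of $(1,z_k]$.

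As $D_k$ has nonnegative coefficients,
$$
z_k-1=D_k(z_k)\ge D_k(1)=f(1-q_k)-1+q_k\sim\tfrac12\sigma^2q_k^2 .
$$
Thus $z_k>\exp(0.49\,\sigma^2q_k^2)$ for large $k$, and then $S_k(0.49)\le1$. The lemma follows because $S_k$ has nonnegative coefficients. $\square$

*Proof of Proposition 4.1.* Take $k$ large, and write $q=q_k$ and $z=e^{\sigma^2q^2u}$. By Lemma 4.2 and Cauchy's estimates, $S_k'$ and $S_k''$ are uniformly bounded on $|u|\le0.48$.

*The factor $D_k$.* We have $A_k(z)=1-q(1-S_k(u))$. Expanding $f$ at $1$ gives
$$
\frac{D_k(z)}{\sigma^2q^2}=\Gamma_{S_k}(u)+O(q),\qquad|u|\le0.49 .
\tag{15}
$$
The left side has nonnegative Taylor coefficients in $u$. The coefficients of $\Gamma_S$ are
$$
\gamma_0=\tfrac12,\qquad\gamma_1=1-s_1,\qquad\gamma_j=\tfrac12(S^2)_j-s_j\quad(j\ge2).
\tag{16}
$$
Hence each upper bound in (14) holds for $S_k$ up to an error $o(1)$.

*A lower bound on the first coefficient.* For $N>0$,
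$$
\sum_nn\pi_nF_k(n)\ge\sum_n\min(n,N)\pi_nF_k(n)\ge\sum_n\min(n,N)\pi_n-Nq .
$$
By (1), the last sum is asymptotic to $4\sqrt N/(\sigma\sqrt{2\pi})$ as $N\to\infty$. Choose $N=2/(\pi\sigma^2q^2)$ and multiply by $\sigma^2q$. This gives
$$
S_k'(0)\ge\frac4\pi-\frac2\pi-o(1)=\frac2\pi-o(1).
$$

*The factor $H_k$.* By (6), $S_k'(u)=\sigma^2q\,zA_k'(z)$. Therefore $|\sigma^2qH_k(z)-S_k'(u)|\le M(\operatorname{Re}u)$, where
$$
M(v)=\sigma^2q\Big(1+\sum_n\pi_ne^{vx_{k,n}}\,\mathbf E\big[|W(T_n)-n|;\operatorname{td}(T_n)\le k\big]\Big).
$$
The function $M$ is nondecreasing and log-convex. Lemma 4.1 gives
$$
M(-1)\le Cq\Big(1+\sum_nn^{-3/4}e^{-\sigma^2q^2n}\Big)=O(q^{1/2}),\qquad M(0.48)\le\sigma^2q+CS_k'(0.48)=O(1).
$$
By log-convexity, $M(0.47)=O(q^\varepsilon)$ for some $\varepsilon\in(0,1)$.

*Conclusion.* Inserting this estimate and (15) into (4), we obtain
$$
\frac{1-A_{k+1}(z)}q=\big(1-S_k-\Gamma_{S_k}S_k'\big)(u)+O(q^\varepsilon),\qquad|u|\le0.47 .
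\tag{17}
$$
At $u=0$, this says that $r:=q_{k+1}/q_k$ equals $\rho(S_k)+O(q^\varepsilon)$. By the bounds on $S_k'(0)$, both $r$ and $\rho(S_k)$ lie in $[0.49,0.682]$ for large $k$. Their squares are therefore less than $0.47$.

Put $u=r^2v$ in (17), with $|v|\le1$. The left side becomes $r(1-S_{k+1}(v))$. The main term on the right has bounded derivative, so replacing $r$ by $\rho(S_k)$ costs $O(q^\varepsilon)$. Hence
$$
S_{k+1}(v)=\Phi(S_k)(v)+O(q^\varepsilon),\qquad|v|\le1,
$$
where $\Phi(S_k)$ is given by (7) and is uniformly bounded on this disc.

By Cauchy's estimates, the coefficients of $S_{k+1}$ are uniformly bounded, and those of $S_{k+1}-\Phi(S_k)$ are uniformly $O(q^\varepsilon)$. Since $\sum_jw_j<\infty$, this gives compactness and (13). The inequalities (14) follow by passing to the limit. $\square$

### 4.3. Location of the limit points: Proof of Proposition 4.2

Let $\Omega$ be the compact set of limit points, and let $m_j=\max_{S\in\Omega}s_j$. Every element of $\Omega$ is the image under $\Phi$ of an element of $\Omega$. To see this, take a convergent subsequence of the preceding terms and use (13). Therefore $m_j\le\max_\Omega\Phi_j$.

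The first three cases of (8) are
$$
\begin{aligned}
\Phi_1&=2s_1\rho^2+\rho s_2,\\
\Phi_2&=\rho^3\big(3(1-s_1)s_2+\tfrac32s_3+\tfrac12s_1^3\big),\\
\Phi_3&=\rho^5\big(4(1-s_1)s_3+2s_4-2s_2^2+2s_1^2s_2\big).
\end{aligned}
\tag{18}
$$
On $\Omega$, (14) gives $0.636\le s_1\le1$, $\rho\le0.682$ and $2s_4\le2s_1s_3+s_2^2$. The last inequality implies
$$
\Phi_3\le4\rho^6s_3+2s_1^2\rho^5s_2 .
$$

As functions of $s_1\in[0.636,1]$, the product $s_1^2\rho^5$ decreases, $s_1\rho$ increases, and $2s_1\rho^2$ is at most $16/27$. Writing $\eta=m_1(1-m_1/2)$, we get
$$
\begin{aligned}
m_1&\le0.593+0.682\,m_2,\\
m_2&\le0.347\,m_2+0.476\,m_3+\tfrac12\eta^3,\\
m_3&\le0.403\,m_3+0.12\,m_2 .
\end{aligned}
$$
The third inequality gives $m_3\le0.202\,m_2$. The second then gives $m_2\le0.9\,\eta^3$.

Start from $m_1\le1$, and apply this last bound and the first inequality alternately. We obtain, in order,
$$
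m_2\le0.1125,\qquad m_1\le0.67,\qquad m_2\le0.08,\qquad m_1\le0.65,\qquad m_2\le0.077 .
$$
It follows that $m_3\le0.016$.

For the remaining coefficients, fix $S\in\Omega$ and put $Z_N=\sum_{j=3}^Ns_j$. If $N\ge3$ and $Z_N\le0.09$, then summing (14) over $4\le j\le N+1$ gives
$$
Z_{N+1}\le s_3+\tfrac12s_2^2+(s_1+s_2)Z_N+\tfrac12Z_N^2\le0.016+0.0032+0.0657+0.00405<0.09 .
$$
By induction, $\sum_{j\ge3}s_j\le0.09$.

Finally, $\frac12(S^2)_4=s_1s_3+\frac12s_2^2<0.016$. If $j\ge5$ and $s_i\le0.016$ for $3\le i<j$, then
$$
\tfrac12(S^2)_j\le0.016\Big(s_1+s_2+\tfrac12\sum_{i\ge3}s_i\Big)<0.016 .
\tag{19}
$$
Induction and (14) give $s_j\le0.016$ for every $j\ge3$. Thus $S\in K$. $\square$

### 4.4. The contraction estimate: Proof of Proposition 4.3

Let $S\in K$, so that $0.675\le\rho\le0.682$. Differentiating (8) gives
$$
\frac{\partial\Phi_j}{\partial s_m}=\ell_j\gamma_{j+1-m}-\mathbf 1_{\{m=1\}}\frac{2j-1}{2\rho}\Phi_j,
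$$
where $\gamma_i$ is given by (16), and $\gamma_i=0$ for $i<0$. It suffices to show that, for every $m$,
$$
J_m:=\sum_jw_j\Big|\frac{\partial\Phi_j}{\partial s_m}\Big|\le0.85\,w_m .
$$

The computation leading to (19) uses only the inequalities that define $K$. Hence $(S^2)_j\le0.032$ for $j\ge4$, and
$$
\gamma_0=0.5,\quad0\le\gamma_1\le0.364,\quad0\le\gamma_2\le0.212,\quad|\gamma_3|\le0.052,\quad|\gamma_j|\le0.016\ \ (j\ge4).
$$
Put $\mu_j=w_j\ell_j$. Then
$$
\mu_1\le1.364,\qquad\mu_2\le1.904,\qquad\mu_3\le1.181,\qquad\mu_{j+1}\le0.3\,\mu_j\ \ (j\ge3).
$$
In particular, $\sum_{j\ge4}\mu_j\le0.507$ and $\sum_{j\ge4}(2j-1)\mu_j\le4$.

*The case $m\ge2$.* We have
$$
\begin{aligned}
J_2&\le0.5(1.364)+0.364(1.904)+0.212(1.181)+0.052(0.507)<0.83\,w_2,\\
J_3&\le0.5(1.904)+0.364(1.181)+0.212(0.507)<0.75\,w_3 .
\end{aligned}
$$
For $m\ge4$, we have $\mu_{m-1}=2\ell_{m-1}w_m\le2\ell_3w_m\le1.181\,w_m$. So
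$$
J_m\le\mu_{m-1}\Big(0.5+0.364\sum_{i\ge1}0.3^i\Big)<0.78\,w_m .
$$

*The case $m=1$.* By (18), the term $j=1$ is $|\rho(2-3s_1)-s_2/2|$, which is at most $0.063$.

The term $j=2$ is $|\mu_2\gamma_2-3\Phi_2/\rho|$. By (18), $0\le\Phi_2\le0.08$. Both quantities in the difference thus lie in $[0,0.404]$, and this term is at most $0.404$.

For $j\ge3$ we first bound $\beta_j$. We have $(S^3)_4=3s_1^2s_2\le0.102$. For $i\ge5$,
$$
(S^3)_i\le s_1^2s_{i-2}+2s_1s_2s_{i-3}+0.032\sum_ls_l<0.042 .
$$
Consequently, $-0.016\le\beta_j\le0.016+0.008+0.017=0.041$ for $j\ge3$. These terms contribute at most
$$
\sum_{j\ge3}\mu_j|\gamma_j|+\frac{0.041}{1.35}\sum_{j\ge3}(2j-1)\mu_j\le0.070+0.301 .
$$
Altogether,
$$
J_1\le0.063+0.404+0.070+0.301<0.85\,w_1.\qquad\square
$$

## 5. Extensions and concluding remarks

### 5.1. The critical random graph

We now sharpen the critical case of [16, Theorem 1.2] to an estimate with bounded error.

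**Theorem 5.1.** *Fix $\lambda\in\mathbb R$ and let $p=n^{-1}+\lambda n^{-4/3}$. Then*
$$
\operatorname{td}(G(n,p))=\tfrac23\alpha\ln n+O_{\mathbf P}(1).
$$

In this subsection, $T_m$ is a uniform tree on $\{1,\dots,m\}$ and $q_k$ refers to the Poisson law. We use three known results.

1. The size of the largest component, divided by $n^{2/3}$, converges in distribution to a positive finite random variable [2].
2. Each tree $\tau$ on $\{1,\dots,m\}$ has a set of $a(\tau)$ *permitted* non-edges, such that every connected graph on this vertex set arises in exactly one way by adding permitted edges to a tree [6], [1, Section 2]. That tree is called the *depth-first tree* of the graph.
3. For every $\theta>0$, $\sup_m\mathbf E\exp(\theta m^{-3/2}a(T_m))<\infty$ [1, Section 3].

*Proof.* Fix $M>1$ and consider components of size $m\le Mn^{2/3}$, each relabelled in increasing order. Constants may now depend on $M$ and $\lambda$.

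The expected number of tree components of size $m$ is
$$
N_m=\binom nm m^{m-2}p^{m-1}(1-p)^{m(n-m)+\binom m2-m+1}.
$$
Use $\binom nm\le n^me^{-m(m-1)/(2n)}/m!$, Stirling's formula, and $1+x\le e^x$. This gives
$$
N_m\le Cnm^{-5/2}\exp\big(\tfrac12\lambda m^2n^{-4/3}\big)\le Cnm^{-5/2}.
$$

By the second fact above, the expected number of components of size $m$ whose depth-first tree belongs to a set $\mathcal A$ is $N_m\mathbf E[(1-p)^{-a(T_m)};T_m\in\mathcal A]$. Since $pm^{3/2}$ is bounded, the third fact and the Cauchy–Schwarz inequality bound this by
$$
Cnm^{-5/2}\,\mathbf P(T_m\in\mathcal A)^{1/2}.
\tag{20}
$$

Let $k_n=\lfloor\frac23\alpha\ln n\rfloor$, so that $q_{k_n}$ is of order $n^{-1/3}$. Fix an integer $t\ge2$ and take $n$ large.

*Upper bound.* By (20) and Lemma 3.2, the expected number of these components whose depth-first tree has tree-depth greater than $k_n+t$ is at most
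$$
Cn\sum_{m\le Mn^{2/3}}m^{-5/2}(q_{k_n+t}^2m)^2\le CR^{-4t}.
$$

Given its depth-first tree $\tau$, the number of additional edges in a component is binomial with parameters $a(\tau)$ and $p$. It is at least $t$ with probability at most $(pa(\tau))^2/(t(t-1))$. By the third fact, the expected number of these components with at least $t$ additional edges is at most
$$
\frac{Cn}{t^2}\sum_{m\le Mn^{2/3}}m^{-5/2}p^2m^3\le\frac C{t^2}.
$$

In a component of neither kind, deleting one endpoint of each additional edge leaves a subgraph of the depth-first tree. Such a component has tree-depth at most $k_n+2t$.

*Lower bound.* Consider components with $n^{2/3}/M\le m\le Mn^{2/3}$. By (20) and (9), the expected number of them whose depth-first tree has tree-depth at most $k_n-t$ is at most
$$
Cn\sum_{m\ge n^{2/3}/M}m^{-5/2}\big(q_{k_n-t}\sqrt m\big)^{-1/2}\le CR^{-t/2}.
$$

By the first fact, we can choose $M$ so that the largest component has size in this range with probability as close to one as we wish. Taking $t$ large then completes the proof. $\square$

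### 5.2. Beyond log-concave offspring distributions

The combinatorial decomposition in Lemma 3.1 applies to every tree, and the map $\Phi$ does not involve $\xi$. We therefore expect the constant $\alpha$ to govern all critical offspring distributions with finite positive variance, but we have not proved this. One would need to replace the analytic estimates of Section 4.2 and the monotonicity (2).

The search problem also makes sense for trees of logarithmic height, such as random binary search trees. Our recurrence relies on the Galton–Watson weights and does not cover them. Finally, we know no expression for $R$ other than through equation (3).

## References

[1] Addario-Berry, L., Broutin, N. and Goldschmidt, C. (2012). The continuum limit of critical random graphs. *Probab. Theory Related Fields* **152** 367–406.

[2] Aldous, D. (1997). Brownian excursions, critical random graphs and the multiplicative coalescent. *Ann. Probab.* **25** 812–854.

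[3] Brandenberger, A., Devroye, L. and Reddad, T. (2021). The Horton–Strahler number of conditioned Galton–Watson trees. *Electron. J. Probab.* **26**. arXiv:2010.08613.

[4] Flajolet, P., Raoult, J.-C. and Vuillemin, J. (1979). The number of registers required for evaluating arithmetic expressions. *Theoret. Comput. Sci.* **9** 99–125.

[5] Fleurat, W. (2024). Growing conditioned BGW trees with log-concave offspring distributions. arXiv:2411.03065.

[6] Gessel, I. and Wang, D.-L. (1979). Depth-first search as a combinatorial correspondence. *J. Combin. Theory Ser. A* **26** 308–313.

[7] Iyer, A. V., Ratliff, H. D. and Vijayan, G. (1988). Optimal node ranking of trees. *Inform. Process. Lett.* **28** 225–229.

[8] Janson, S. (2012). Simply generated trees, conditioned Galton–Watson trees, random allocations and condensation. *Probab. Surv.* **9** 103–252.

[9] Kemp, R. (1979). The average number of registers needed to evaluate a binary tree optimally. *Acta Inform.* **11** 363–372.

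[10] Lanford, O. E. III (1982). A computer-assisted proof of the Feigenbaum conjectures. *Bull. Amer. Math. Soc. (N.S.)* **6** 427–434.

[11] Liu, J. W. H. (1990). The role of elimination trees in sparse factorization. *SIAM J. Matrix Anal. Appl.* **11** 134–172.

[12] Luczak, M. and Winkler, P. (2004). Building uniformly random subtrees. *Random Structures Algorithms* **24** 420–443.

[13] Lyons, R., Peled, R. and Schramm, O. (2008). Growth of the number of spanning trees of the Erdős–Rényi giant component. *Combin. Probab. Comput.* **17** 711–726.

[14] Nešetřil, J. and Ossona de Mendez, P. (2012). *Sparsity: Graphs, Structures, and Algorithms.* Springer, Heidelberg.

[15] Onak, K. and Parys, P. (2006). Generalization of binary search: Searching in trees and forest-like partial orders. In *Proc. 47th IEEE Symposium on Foundations of Computer Science* 379–388.

[16] Perarnau, G. and Serra, O. (2014). On the tree-depth of random graphs. *Discrete Appl. Math.* **168** 119–126.

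[17] Rösler, U. (1991). A limit theorem for "Quicksort". *RAIRO Inform. Théor. Appl.* **25** 85–100.

[18] Schäffer, A. A. (1989). Optimal node ranking of trees in linear time. *Inform. Process. Lett.* **33** 91–96.
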